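\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}

\newcommand{\sss}{S^2\!\times\!S^2}
\newcommand{\sts}{S^2\widetilde\times S^2}
\newcommand{\cs}{\,\#\,}
\newcommand{\del}{\partial}
\newcommand{\s}{\Sigma}
\newcommand{\br}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Int}{int}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\title{Concordant surfaces in $4$-manifolds \\ are isotopic after a single stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any orientable smooth $4$-manifold. It is shown that one stabilization of $X$ makes two concordant connected surfaces smoothly isotopic, provided each has a meridian that is null-homotopic in its complement. The summand is $\sss$ for ordinary surfaces, for which the converse also holds, and $\sts$ for characteristic ones. When $X$ is compact with finite fundamental group and the surface is closed, the same stabilization has finitely generated image on every homotopy group of the space of embeddings.
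\end{abstract}

\maketitle

\parskip 3pt

\section{Introduction}

By a theorem of Auckly, Kim, Melvin, Ruberman and Schwartz \cite{akmrs}, homologous closed oriented surfaces of equal genus in a smooth $4$-manifold $X$ become isotopic after summing $X$ with a single $S^2$-bundle over $S^2$, as long as their complements are simply-connected. That hypothesis has two parts: $X$ is simply-connected, and each surface has an {\it immersed dual}, meaning an immersed $2$-sphere that meets it transversely in exactly one point. The second part makes sense in any $4$-manifold. It says that the meridian of the surface is null-homotopic in the complement, or equivalently that removing the surface does not change $\pi_1(X)$. The bundle is $\sss$ if the surface $F$ is {\it ordinary}, meaning that $S\cdot S\not\equiv S\cdot F \pmod 2$ for some immersed sphere $S$. Otherwise $F$ is called {\it characteristic}, and the bundle is the twisted one $\sts$.

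Auckly and Sadykov \cite{as} extended this theorem to nonorientable surfaces. Hayden, Kang and Mukherjee \cite{hkm} showed, in a $4$-manifold with boundary, that the twisted bundle cannot be replaced by $\sss$. Much less is known when $X$ is not simply-connected, even with no bound on the number of summands. Galvin, Orson and Powell ask whether topologically isotopic surfaces are always smoothly isotopic in $X\cs k(\sss)$ for some $k$ \cite[Question 1.1]{gop}. Following Galvin's solution for simply-connected $X$ \cite{galvin}, they prove this for surfaces whose components are null-homologous mod $2$, and for a class of fundamental groups that includes free groups. (See also Cha and Kim \cite{ck} for surfaces with an embedded dual in $\del X$.)

The proof in \cite{akmrs} ends with Gabai's light bulb theorem \cite{gabai}, which requires the fundamental group of the surface to die in the complement of the dual. The light bulb theorem fails for disks \cite{gabai:discs}, and for $\pi_1$-injective surfaces in $S^2$-bundles \cite{lwxz,you}. Moreover, homotopic spheres with a common dual need not be concordant \cite{schwartz,st}, and then no number of $\sss$ summands will make them isotopic; see \cite{km,niu} for concordance obstructions in higher genus. So for general $X$ the question becomes: {\it if some number of stabilizations is enough, is one enough}?

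In this note it is shown that the answer is yes for all ordinary connected surfaces with immersed duals, and that concordance is the only obstruction. There is no condition on $\pi_1(X)$ or on the image of $\pi_1(F)$, and $F$ may be nonorientable or have boundary. In particular this answers the question of \cite{gop} for such surfaces, with $k=1$. Concordant characteristic surfaces with immersed duals need only one twisted summand, and disconnected ones need at most one summand per component. The same method applies to families. Auckly and Ruberman \cite{ar} found $\mathbb Z^\infty$ subgroups in the higher homotopy groups of spaces of embedded spheres, and showed in their examples that a subgroup of infinite rank dies after one stabilization. It will be seen that for closed surfaces with immersed duals, in compact manifolds with finite fundamental group, only a finitely generated group can ever survive.

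The proofs regard a stabilization as surgery on a circle, and then move the circle. This device goes back to Wall \cite{wall}. Viewing a disk as a path of $1$-manifolds is an idea taken from Budney and Gabai \cite{bg}, Gabai \cite{gabai:discs} and Kosanovi\'c and Teichner \cite{kt}. The only light bulb theorem needed is the one for spheres, in the form due to Schneiderman and Teichner \cite{st}. It is applied to auxiliary spheres that control the motion of the circle, and not to the given surfaces, which is why no restriction on $\pi_1(F)$ arises.

\section{One is still enough}

Throughout, $X$ is a connected oriented smooth $4$-manifold and $F$ is a compact surface; either may have boundary. Embeddings of $F$ are smooth and neat, and all agree near $\del F$. Homotopies and isotopies are constant near $\del F$. A {\it concordance} from $f_0$ to $f_1$ is an embedding $C\colon F\times I\to X\times I$ that restricts to $f_i$ at level $i=0,1$ and to $f_0\times\mathrm{id}$ near $\del F\times I$. An immersed dual for one component of a surface is required to miss the other components.

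\begin{thmA}
Let $f_0,f_1\colon F\to X$ be embeddings of a surface with $n$ components, such that every component of each has an immersed dual. Let $\s_1,\dots,\s_n$ be duals for the components of $f_0$, and let $N_j$ be $\sss$ or $\sts$ according to whether $\s_j\cdot\s_j$ is even or odd. If either
\begin{itemize}
\item[\bf 1)] $f_0$ and $f_1$ are concordant, or
\item[\bf 2)] $f_0$ and $f_1$ are homotopic, $F$ is orientable, each component of $F$ maps trivially to $\pi_1(X)$, and $\pi_1(X)$ has no elements of order two,
\end{itemize}
then $f_0$ and $f_1$ are smoothly isotopic in $X\cs N_1\cs\cdots\cs N_n$, the sums being taken away from both surfaces. In particular, if $F$ is connected then they are isotopic in $X\cs\sss$ when they are ordinary, and in $X\cs\sts$ when they are characteristic.
\end{thmA}

Homologous maps of a closed connected oriented surface to a simply-connected manifold are homotopic, so the theorem of \cite{akmrs} is a special case of 2).

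\begin{proof}
The strategy is to show first that the surfaces become isotopic after surgery on a common set of meridians. This uses no duals. The duals are then used to move the meridians to trivial circles, along a path that can be made to avoid either surface.

Begin with two reductions. The last sentence of the theorem follows from the rest by an argument from \cite{akmrs}. A dual $\s$ of a characteristic surface has odd square. If the surface is ordinary and $\s$ has odd square, take a sphere $S$ with $S\cdot S\not\equiv S\cdot f_0(F)$ and remove its intersections with the surface by tubing to copies of $\s$. The result has odd square, and its connected sum with $\s$ is a dual of even square.

Next, the trace of an isotopy of $F$ is $3$-dimensional. It generically misses the centers of the balls where the sums are formed, and so can be pushed out of these balls. Thus $f_0$ and $f_1$ may be changed separately by isotopies in $X$, and the balls may be placed anywhere in the complement of the resulting surfaces.

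\step{Surgery on moving circles} Let $P$ be a disjoint union of $n$ circles, and let $L(X)$ be the space of {\it framed links}, that is, embeddings $\phi\colon P\times D^3\to\Int X$. Surgery on $\phi$ gives the manifold $X_\phi$ obtained from $X-\phi(P\times0)$ by gluing in one copy of $\Int D^2\times S^2$ for each circle, using
\[
\phi(u,rv)\sim(ru,v)\qquad (u\in S^1,\ v\in S^2,\ 0<r<1).
\]
A diffeomorphism $H$ of $X$ induces a diffeomorphism $X_\phi\to X_{H\phi}$. So by parametrized isotopy extension \cite{palais}, the space
\[
\cT=\{(\phi,h) : \phi\in L(X),\ h\in\Emb(F,X_\phi)\}
\]
is a fiber bundle over $L(X)$. Homotopy lifting gives the following principle.
\begin{itemize}
\item[$(*)$] If two paths in $\cT$ start at isotopic embeddings, and cover paths in $L(X)$ that are homotopic rel endpoints, then they end at isotopic embeddings.
\end{itemize}

An embedding of $F$ in $X$ that misses $\phi$ determines a point of $\cT$. There is a second source of such points. Let $\delta\subset\Int F$ be a union of disks $\delta^1,\dots,\delta^n$, one in each component, and give $F^\circ=F-\Int\delta$ collar coordinates $(u,r)$ along $\del\delta=P$. Say that an embedding $g\colon F^\circ\to X$ {\it ends on} $\phi$ if $g(u,r)=\phi(u,re_1)$ for small $r$. In $X_\phi$ this collar closes up to a neighborhood of the center of $D^2\times e_1$. Hence $g$ induces an embedding $\hat g$ in $X_\phi$ of the surface obtained from $F^\circ$ by collapsing each circle of $\del\delta$ to a point. This surface is identified with $F$ once and for all.

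The two constructions are related as follows. Let $Q\subset\br^2\times\br^2$ be a round coordinate ball meeting a surface in the flat disk $\Delta=Q\cap(\br^2\times0)$. Take round circles $\kappa\subset\br^2\times0$ and $\mu\subset0\times\br^2$ about the origin in $\Int Q$, so that $\mu$ is a meridian of the surface. Give each its {\it standard} framing, consisting of the outward radial vector followed by two constant vectors. Then there is a diffeomorphism
\[
\theta\colon Q_\kappa\to Q_\mu,
\]
equal to the identity near $\del Q$, that carries the closed-up outer annulus of $\Delta-\kappa$ onto $\Delta$. To see this, complete $(Q,\Delta)$ to the unknotted pair $(S^4,S^2)$. Both constructions then produce $(\sss,\,S^2\times\mathrm{pt})$. This pair has diffeomorphisms reversing either orientation independently, so by the disk theorem for pairs the identification can be taken to be the identity on the added ball.

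\step{Step 1. Making the surfaces agree outside $\delta$} Build $F$ from a collar of $\del F$ by adding $0$-handles, $1$-handles, and one $2$-handle for each component.

In case 1), use Hudson's theorem \cite[Theorem 2.1 and its addenda]{hudson}: a concordance rel boundary of a compact submanifold of codimension at least three in a manifold $W$ can be carried to the product concordance by an ambient isotopy of $W\times I$ fixed on $W\times0\cup\del W\times I$. Apply this to the restriction of the concordance $C$ to the set $J$ of centers of the $0$-handles. The derivative of $C$ normal to $J\times I$ can then be straightened as well, because $J\times I$ deformation retracts to $J\times0\cup\del J\times I$ and no condition is imposed at the top. By uniqueness of tubular neighborhoods, $C$ can be made a product near $J\times I$. Now remove from $X$ small balls about $f_0(J)$ and a thin collar of $\del X$, and repeat the argument with $J$ the union of the cores of the $1$-handles. These moves change $f_1$ by an isotopy. Afterwards there are unions of disks $\delta'\subset\Int\delta$ as above such that $C=f_0\times\mathrm{id}$ outside $\delta'\times I$.

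In case 2), the homotopy restricted to the same points and arcs can be approximated by an isotopy, and this extends to an isotopy of $f_1$. The tangent planes of the surfaces can then be matched along the points and arcs, since the Stiefel manifold $V_2(\br^4)$ is connected and $S^2$ is simply-connected. Thus it can be assumed that $f_0=f_1$ outside $\delta'$, and by homotopy extension that the homotopy is constant there.

In both cases set $\gamma^j=f_0(\del\delta^j)$ and $\gamma=\gamma^1\cup\dots\cup\gamma^n$.

\step{Step 2. Comparing the disks} The claim is that for each $j$ there is an ambient isotopy $K^j_s$ of $X$, equal to the identity near $\del X$ and on a neighborhood $U$ of $\gamma$, such that
\[
K^j_1f_0=f_1\quad\text{on }\delta^j.
\]
This isotopy is allowed to move $f_0(F^\circ)$, so it does not give an isotopy from $f_0$ to $f_1$.

The following form of the light bulb theorem will be used \cite[Theorem 1.1 and Corollary 1.4]{st}. Let $R_0,R_1\colon S^2\to W$ be embeddings in a connected orientable $4$-manifold. Suppose that an embedded sphere $G$ with trivial normal bundle meets each of them transversely in one point, and that they agree near $G$. If they are concordant, or if they are homotopic and $\pi_1(W)$ has no elements of order two, then they are isotopic by an isotopy supported away from $G$.

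Form $W$ from $X$ by removing thin tubes about the other components of $\gamma$ and doing surgery on $\gamma^j$, with first framing vector pointing into $f_0(\delta^j)$. Then $\pi_1(W)=\pi_1(X)$. The disks $f_i|\delta^j$ close up to spheres $R_i$ in $W$. These meet the belt sphere $G=0\times S^2$ once and agree near it.

In case 1), $C(\delta^j\times I)$ is disjoint from $\gamma^l\times I=C(\del\delta^l\times I)$ for $l\ne j$, and is a product near $\gamma^j\times I$. So it closes up to a concordance from $R_0$ to $R_1$.

In case 2), the difference between $R_0$ and $R_1$ is represented by the sphere formed from the two images of $\delta'\cap\delta^j$. This sphere misses $f_0(F^\circ)$ and lies in the kernel of $\pi_2(X-\gamma)\to\pi_2(X)$. By the homology sequence of the universal covers, that kernel is generated by the meridian spheres of the lifts of the circles $\gamma^l$. Each such lift lies in the boundary of a lift of a component of $f_0(F^\circ)$. This is an oriented surface meeting the corresponding meridian sphere once and the others not at all. Intersecting with these surfaces shows that the difference sphere is null-homotopic in $X-\gamma$. Hence $R_0$ and $R_1$ are homotopic in $W$, if the tubes are thin enough.

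In either case the light bulb theorem and isotopy extension give an ambient isotopy, compactly supported in $\Int W-G$, that carries $R_0$ to $R_1$. Since $W-G\subset X-\gamma$, it extends by the identity to the required $K^j_s$.

\step{Step 3. Surgery on the meridians} Choose disjoint balls $Q_j\subset U-\gamma$, each meeting both surfaces in the same flat disk $\Delta_j\subset f_0(\delta^j-\delta')$. From now on let $Q$ be their union, let $\kappa,\mu\in L(X)$ be the framed links formed by the circles of the local model, and let $\theta\colon X_\kappa\to X_\mu$ be the resulting diffeomorphism. Write $d\subset\delta$ for the union of disks bounded by the preimage of the core of $\kappa$.

Take an isotopy $\rho_t$ of $F$, supported near $\delta$, with $\rho_0=\mathrm{id}$, $\rho_t(\delta)\subset\delta$ and $\rho_1(\delta)=d$, and such that $f_0\rho_1|F^\circ$ ends on $\kappa$. Arrange that during the $j$th of $n$ successive time intervals only the $j$th disk moves. By transporting $\kappa$ backwards, choose a path $\phi_0(t)$ in $L(X)$ with $\phi_0(1)=\kappa$ such that $f_0\rho_t|F^\circ$ ends on $\phi_0(t)$. The tubes can be chosen so that each is stationary and contained in $U$ before and after its own time interval. Define
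\[
\phi_s(t)=K^j_s\,\phi_0(t)\qquad\text{for $t$ in the $j$th interval.}
\]
All the tubes lie in $U$ at the ends of the intervals, so this is a homotopy rel endpoints from $\phi_0$ to a path $\phi_1$.

Now $f_1\rho_t|F^\circ$ ends on $\phi_1(t)$. For the moving circle this holds because $K^j_1f_0=f_1$ on a neighborhood of $\delta^j$, and for the others because they lie where $K^j_1=\mathrm{id}$ and $f_0=f_1$. Closing up $f_i\rho_t|F^\circ$ for $i=0,1$ therefore gives two paths in $\cT$, covering $\phi_0$ and $\phi_1$. They start at the same point, since $f_0=f_1$ on $F^\circ$. By $(*)$ their endpoints are isotopic in $X_\kappa$. The diffeomorphism $\theta$ carries these endpoints to $f_0$ and $f_1$, up to a reparametrization of $F$ that is the same for both. Thus {\sl $f_0$ and $f_1$ are isotopic in $X_\mu$}.

\step{Step 4. Moving the meridians away} Set $M_i=\Int X-f_i(F)$, and choose a small ball $B_j\subset Q_j-\Delta_j$ containing a round circle $\beta_j$. After an isotopy, $\s_j$ meets $f_0(F)$ at the center of $\Delta_j$ and contains the flat disk bounded by the meridian $\mu_j$. The rest of $\s_j$ is a null-homotopy $E_j$ of $\mu_j$ in $M_0$.

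This disk $E_j$ is homotopic rel boundary to a disk $E_j'$ in $M_1$. Indeed $\pi_1(M_1)=\pi_1(X)$ because $f_1$ has duals, so by the relative Hurewicz theorem
\[
\pi_2(X,M_1)\cong H_2(\widetilde X,\widetilde M_1).
\]
By the Thom isomorphism, a class in this group is determined by its intersection numbers with the components of the preimage of $f_1(F)$ in the universal cover $\widetilde X$, taken mod $2$ for nonorientable components. Now the maps equal to $K^j_sf_0$ on $\delta^j$ and to $f_0$ on $F^\circ$ form a homotopy from $f_0$ to $f_1$. It misses $\mu$, since $Q\subset U$, and it lifts to a proper homotopy in $\widetilde X$. So the intersection numbers of a lift of $E_j$ are the same for $f_1$ as for $f_0$, and hence vanish.

Contract each $\mu_j$ to a point of itself across $E_j$, move that point to $B_j$ within $Q_j-\Delta_j$, and expand it to $\beta_j$. Do the same using $E_j'$. This gives paths $a_0$ in $\Map(P,M_0)$ and $a_1$ in $\Map(P,M_1)$ that are homotopic rel endpoints in $\Map(P,X)$. By general position, both can be taken to be paths of embeddings.

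Carry the framing of $\mu$ along $a_0$ to obtain a path $\omega_0$ in $L(M_0)$, ending at a framed link $\beta$ in $B=B_1\cup\dots\cup B_n$. A framed circle trivializes $TX$ along itself, and $\pi_1SO(3)\cong\pi_1SO(4)$. The trace of the $j$th circle, together with the flat disks at its two ends, is a sphere homotopic to $\s_j$. It follows that $\beta_j$ receives the standard framing exactly when $\langle w_2(X),\s_j\rangle=0$, that is, when $\s_j\cdot\s_j$ is even. Therefore
\[
X_\beta=X\cs N_1\cs\cdots\cs N_n.
\]

It remains to deform $\omega_0$ into $L(M_1)$. The paths $a_0$ and $a_1$ differ by a loop in $\Emb(P,X)$, based at a link $c$ in $M_1$, that is null-homotopic in $\Map(P,X)$. Any such loop can be deformed into $\Emb(P,M_1)$, as follows (compare Dax \cite{dax} and \cite{bg}). A generic null-homotopy consists of embeddings, apart from finitely many immersions with a single double point at which the branches have independent tangents. So the loop is a product of conjugates $\eta m\eta^{-1}$, where $m$ swings one short arc around another inside a ball meeting the link in just these two arcs. Covering $\eta$ by an ambient isotopy shows that $\eta m\eta^{-1}$ is homotopic to a loop of the same kind based at $c$. This loop takes place in a ball $V$ that is a regular neighborhood of two arcs of $c$ together with an arc $\alpha$ joining them. An arc generically misses a surface, so there is an ambient isotopy fixing $c$ that moves $\alpha$ off $f_1(F)$ and then shrinks $V$ into $M_1$. It carries the loop into $\Emb(P,M_1)$.

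Thus $a_0$ is homotopic rel endpoints, through paths of embeddings, to a path in $\Emb(P,M_1)$. Lifting this homotopy to $L(X)$ and thinning the tubes deforms $\omega_0$ rel endpoints to a path $\omega_1$ in $L(M_1)$.

To finish, consider the paths $(\omega_0(t),f_0)$ and $(\omega_1(t),f_1)$ in $\cT$. They start at isotopic embeddings by Step 3, and they cover homotopic paths. By $(*)$, the embeddings $f_0$ and $f_1$ are isotopic in $X_\beta$.
\end{proof}

For ordinary surfaces the theorem has a converse, and so identifies several equivalence relations.

\begin{corollary*}
Let $X$ be compact, and let $f_0,f_1\colon F\to X$ be ordinary embeddings of a connected surface, each with an immersed dual. Then the following are equivalent:
\begin{itemize}
\item[\bf a)] $f_0$ and $f_1$ are topologically $($locally flatly$)$ concordant;
\item[\bf b)] they are smoothly concordant;
\item[\bf c)] they are smoothly isotopic in $X\cs k(\sss)$ for some $k$;
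\item[\bf d)] they are smoothly isotopic in $X\cs\sss$.
\end{itemize}
In particular {\rm d)} holds if they are topologically isotopic. If instead the embeddings are characteristic, each of these conditions implies that they are smoothly isotopic in $X\cs\sts$.
\end{corollary*}

\begin{proof}
Daher and Powell \cite[Theorem A]{dp} show that a proper locally flat embedding of a compact $3$-manifold in a compact smooth $5$-manifold, smooth near the boundary, is homotopic rel boundary to a smooth embedding. As they observe, it follows that a) and b) are equivalent. Clearly d) implies c). In view of Theorem A, it remains to make the elementary observation that c) implies b), for any surfaces.

Let $B$ be a ball, disjoint from both surfaces, in which the sums are formed. Tube $X\times\frac12$ to $k$ small copies of $\sss=\del(S^2\times D^3)$ inside $B\times I$. This embeds $X\cs k(\sss)$ in $X\times I$ with a bicollar that is vertical outside $B\times I$. Place the track of the isotopy in this bicollar, and extend it vertically down to $f_0$ and up to $f_1$.
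\end{proof}

\begin{examples*}
{\bf 1)} Gabai's self-referential disks in $(S^2\times D^2)\,\natural\,(S^1\times D^3)$ are concordant and have a common dual of square zero, but are not isotopic \cite{gabai:discs}. Thus they require exactly one stabilization.

\noindent{\bf 2)} Let $F$ be closed, connected and oriented, and let $f$ be the inclusion of $F\times\mathrm{pt}$ in $X=F\times S^2$. This embedding is ordinary and induces an isomorphism of fundamental groups. An embedding becomes isotopic to $f$ in $X\cs\sss$ if and only if it is concordant to $f$ and has a null-homotopic meridian. For instance this applies to $\psi f$, where $\psi$ is any diffeomorphism of $X$ that is topologically pseudo-isotopic to the identity.

\noindent{\bf 3)} None of the hypotheses can simply be dropped. Every $2$-knot in $S^4$ is concordant to the unknot \cite{kervaire}, but stabilization preserves the knot group, so some condition on the complements is needed. The homotopic but non-concordant spheres of \cite{schwartz,st} show that homotopy cannot replace concordance in 1). The spheres of \cite{hkm} are topologically isotopic and have simply-connected complements but fail d), so the characteristic case needs a different conclusion.
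\end{examples*}

\section{One is almost enough for families}

Call a group {\it small} if it is polycyclic-by-finite. Small groups are finitely generated, and they form a class closed under subgroups, quotients and extensions. An abelian group is small exactly when it is finitely generated.

\begin{thmB}
Let $X$ be compact with finite fundamental group, and let $f$ be an embedding of a closed connected surface $F$ in $X$ with an immersed dual. Let $N$ be $\sss$ if $f$ is ordinary and $\sts$ if it is characteristic, and form $X\cs N$ in a ball $B$ disjoint from $f(F)$. Then for every $k\ge1$ the image of the stabilization map
\[
\pi_k\bigl(\Emb(F,X-B),f\bigr)\longrightarrow\pi_k\bigl(\Emb(F,X\cs N),f\bigr)
\]
is small, and in particular finitely generated.
\end{thmB}

\begin{proof}
The idea is that after surgery on a meridian, an embedding of $F$ is determined by an embedding of a punctured surface, and this has a $1$-dimensional spine. The following known fact then applies.
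\begin{itemize}
\item[$(**)$] Let $A$ be a compact manifold built from handles of index at most one, and let $W$ be the interior of a compact connected $4$-manifold with finite fundamental group. Then $\pi_k\Emb(A,W)$ is small for all $k\ge1$ and all basepoints.
\end{itemize}
Here is the usual derivation; compare \cite{kupers,bkk}. By Goodwillie, Klein and Weiss \cite{weiss,gw,gk}, the space $\Emb(A,W)$ has an $r$-connected map to the stage $T_r$ of its Taylor tower. The first stage is the space of bundle monomorphisms $TA\to TW$. The fiber of $T_r\to T_{r-1}$ is a relative section space, over a pair with the homotopy type of a finite complex, of a fibration whose fiber is the total homotopy fiber of a cube of ordered configuration spaces of $W$. These configuration spaces have small homotopy groups, by the Fadell--Neuwirth fibrations and Serre's finiteness theorem. Induction over cells and over $r$, using long exact sequences, gives $(**)$.

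Now set $M=\Int X-f(F)$, choose a ball $Q$ meeting $f(F)$ in a flat disk, and let $\kappa$, $\mu$, $\theta$, $d$ and $\cT$ be as in the previous section, with $n=1$. Choose a dual for $f$ whose square is even if $f$ is ordinary. As in Step 4, it provides a path $\omega$ in $L(M)$ from $\mu$ to a framed circle $\beta$ in $B$ with $X_\beta=X\cs N$. Let $\cZ$ be the space of pairs $(\phi,g)\in L(X)\times\Emb(F,X)$ with disjoint images, and let $\tau\colon\cZ\to\cT$ be the natural map. The main point is to show that $\tau_*\pi_k(\cZ)$ is small at the basepoint $(\mu,f)$.

Let $\cE$ be the space of embeddings that agree with $f$ on $f^{-1}(Q)$ and send the rest of $F$ outside $Q$. It maps to $\cZ$ by $g\mapsto(\mu,g)$. Write $\Gamma_1\subset\pi_k(\cZ)$ for the image of $\pi_k(\cE)$. For $g\in\cE$, the embedding $g\colon F\to X_\mu$ is recovered, up to a fixed reparametrization, by restricting to $F-\Int d$, closing up in $X_\kappa$, and applying $\theta$. So the composite $\cE\to\cT$ factors through the fiber over $f$ of the restriction fibration
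\[
\Emb(F-\Int d,\,\Int X)\longrightarrow\Emb(f^{-1}(Q)-\Int d,\,\Int X).
\]
Both of these spaces satisfy $(**)$, so the fiber has small homotopy groups. Hence $\tau_*\Gamma_1$ is small.

The projection $\cZ\to\Emb(F,X)$ is a fibration with fiber $L(M)$. The image $\Gamma_2$ of $\pi_kL(M)$ is normal in $\pi_k(\cZ)$, and it is small by $(**)$, since $\pi_1(M)=\pi_1(X)$ is finite. It follows that $\tau_*(\Gamma_1\Gamma_2)$ is small.

Let $Q^+$ be a slightly larger concentric ball, meeting the surface in a flat disk $f(d^+)$, and let $\Gamma$ be the kernel of the restriction map $\pi_k(\cZ)\to\pi_k\Emb(d^+,\Int X)$. The quotient $\pi_k(\cZ)/\Gamma$ is small by $(**)$, so it suffices to show that $\Gamma\subset\Gamma_1\Gamma_2$. An element of $\Gamma$ projects to the class of a family $g_z$ of embeddings, $z\in S^k$, that agree with $f$ on $d^+$. By compactness, there is a small concentric ball that misses every $g_z(F-d^+)$. Expand this ball to $Q$ by a radial isotopy $H_t$ supported in $\Int Q^+$. Then $H_tf=fr_t$ for an isotopy $r_t$ of $F$ supported in $d^+$, and $H_tg_zr_t^{-1}$ is a based homotopy of the family into $\cE$. So the given element has the same projection to $\pi_k\Emb(F,X)$ as an element of $\Gamma_1$, and therefore lies in $\Gamma_1\Gamma_2$.

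This shows that $\tau_*\pi_k(\cZ)$ is small at $(\mu,f)$. The path $(\omega(t),f)$ in $\cZ$ shows that it is also small at $(\beta,f)$. Now the composite
\[
\Emb(F,X-B)\longrightarrow\Emb(F,X_\beta)\longrightarrow\cT
\]
factors through $\cZ$ by $g\mapsto(\beta,g)$, so it has small image on $\pi_k$. The second map is the inclusion of a fiber of $\cT\to L(X)$. Its kernel on $\pi_k$ is therefore a quotient of $\pi_{k+1}L(X)$, which is small by $(**)$. Thus the image of the first map is an extension of one small group by another.
\end{proof}

\begin{corollary*}
In the setting of Theorem B, every free abelian subgroup of $\pi_k(\Emb(F,X-B),f)$ has a subgroup of finite corank that dies after a single stabilization.
\end{corollary*}

\begin{proof}
Its image is an abelian subgroup of a small group, and so is finitely generated.
\end{proof}

\end{document}
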